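# Recurrence and transience on the quasi-periodically oriented Manhattan lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random walk on $\mathbb Z^2$ whose horizontal and vertical lines are one-way streets, oriented by two irrational rotations. For almost every pair of angles, for all phases and all codings of bounded variation, we show that the walk is recurrent if and only if both codings have mean zero. Recurrence holds under an explicit condition on the continued fractions of the angles. The exponent in this condition is optimal.

## 1. Introduction

This paper concerns the recurrence of the random walk on an oriented Manhattan lattice. Give the horizontal line at height $y$ a direction $a(y)=\pm1$, and the vertical line at abscissa $x$ a direction $b(x)=\pm1$. From $(x,y)$ the walker jumps to
$$(x+a(y),\,y)\quad\text{or}\quad(x,\,y+b(x)),$$
with probability $\frac12$ each. The walk is not reversible, and its drift is the sum of two crossed shear flows.

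Redner [Re] introduced the model with independent random directions. Bou-Rabee and Peres [BP] recently proved that the walk is then transient. For alternating directions it is recurrent. They ask [BP, Problem 3] which orientation fields give which behaviour. In that connection they recall a question of Guillotin-Plantard and Le Ny [GLN] on lines oriented by an irrational rotation.

That question concerns the partially oriented lattice of Campanino and Petritis [CP], whose vertical edges are two-way. There the vertical coordinate is a Markov chain by itself. Using this, Brémont [Br] proved recurrence under a continued fraction condition that holds for almost every angle. When both families of lines are oriented, neither coordinate is Markovian and that approach is not available.

We settle the problem of Bou-Rabee and Peres for quasi-periodic orientation fields with typical angles (Theorem 2.1). We prove recurrence under a condition that extends Brémont's to the fully oriented lattice (Theorem 2.2). We also show that the walk can be transient just beyond this condition (Theorem 2.3). We do not obtain a criterion for every pair of angles, nor for arbitrary orientation fields.

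The proofs build on several known ideas. Variational tests for the recurrence of non-reversible chains are due to Gaudillière and Landim [GL]. The energy in two unknown functions that we use goes back to [CG] and [FP]. The bound on the determinant in Lemma 5.1 combines the positivity of Jacobians, as in [AN], with a standard null Lagrangian argument [Mi]. Lemma 5.4 is an elementary periodic analogue of the coarse-graining inequalities of [ABK]. We prove the versions that we need. The main new step is Theorem 3.1, which carries the periodic estimate over to a flow with no separation of scales.

Section 2 defines the model and states the results. Section 3 states Theorem 3.1 and derives the recurrence results from it. Section 4 passes from the lattice to the plane, Section 5 treats periodic flows, and Section 6 proves Theorem 3.1. Section 7 proves transience. Two elementary lemmas are proved in the Appendix.

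## 2. The quasi-periodic model

Given $a,b:\mathbb Z\to[-1,1]$, consider the Markov chain on $\mathbb Z^2$ with steps
$$(x,y)\to(x\pm1,y)\ \text{ with probability }\frac{1\pm a(y)}4,\qquad (x,y)\to(x,y\pm1)\ \text{ with probability }\frac{1\pm b(x)}4 .$$
If $a$ and $b$ take the values $\pm1$, this is the Manhattan walk. We start the chain at the origin. We call it recurrent if it returns there almost surely, and transient otherwise. Write $\mathbb T=\mathbb R/\mathbb Z$. We assume the following throughout.

**Hypothesis 1.** *There are irrational $\alpha,\beta\in(0,1)$, phases $\theta,\theta'\in\mathbb T$, and functions $f,g:\mathbb T\to[-1,1]$ of bounded variation such that*
$$a(y)=f(\theta+y\alpha),\qquad b(x)=g(\theta'+x\beta).$$

The basic example is $f=g=f_*:=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$. Changing the starting point only changes the phases.

**Theorem 2.1.** *The following holds for Lebesgue almost every $(\alpha,\beta)$, and also for almost every $\alpha$ when $\beta=\alpha$. For all $f,g,\theta,\theta'$, the walk is recurrent if and only if $\int f=\int g=0$.*

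This follows from two results with explicit hypotheses. Let $\alpha=[0;\alpha_1,\alpha_2,\dots]$, with denominators $q_0=1$, $q_1=\alpha_1$ and $q_{k+1}=\alpha_{k+1}q_k+q_{k-1}$. For $R\ge1$ set
$$\Delta_\alpha(R)=\sum_{k\ge0:\ q_k\le R}\alpha_{k+1},\qquad \Delta=\Delta_\alpha+\Delta_\beta .$$
Since $q_{k+1}\le(\alpha_{k+1}+1)q_k\le 2^{\alpha_{k+1}}q_k$, we always have $\Delta(R)>\log_2R$.

**Theorem 2.2.** *Suppose that $\int f=\int g=0$ and*
$$\int_1^\infty\frac{dR}{R\,\Delta(R)}=\infty. \tag{2.1}$$
*Then the walk is recurrent for all phases.*

**Theorem 2.3.**

*(i) If $(\int f,\int g)\neq(0,0)$ and $\Delta(R)=O(R^{1/4})$, the walk is transient for all phases.*

*(ii) For every $\kappa>1$ there is an $\alpha$ with $\Delta_\alpha(R)\asymp(\log R)^\kappa$ and the following property. If $f=f_*$, $\int g=0$, and $\Delta_\beta(R)=O((\log R)^{\kappa'})$ for some $\kappa'<\kappa$, then the walk is transient for all phases.*

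Thus for $f=g=f_*$ the bound $\Delta(R)=O(\log R)$ forces recurrence, while $\Delta(R)=O((\log R)^{1+\varepsilon})$ does not. When $\beta=\alpha$, the inequalities $q_n/q_{n-1}\le1+\alpha_n\le q_n/q_{n-2}$ show that (2.1) is equivalent to
$$\sum_n\frac{\log(1+\alpha_n)}{\alpha_1+\dots+\alpha_n}=\infty .$$
This is the condition of [Br, Theorem 3.2], where there is no vertical drift.

We use the following classical facts [He, Kh]. Write $\|\cdot\|_{\mathbb T}$ for the distance to $\mathbb Z$. Then $\|q_k\alpha\|_{\mathbb T}\le1/q_{k+1}$. The points $j\alpha$, $0\le j<q_k$, are $\frac1{2q_k}$-separated and $\frac2{q_k}$-dense in $\mathbb T$. If $F$ has bounded variation and mean zero, and $S_tF(\tau)=\sum_{j=0}^{t-1}F(\tau+j\alpha)$, then
$$\sup|S_{q_k}F|\le\operatorname{Var}F,\qquad \sup|S_tF|\le\Delta_\alpha(t)\operatorname{Var}F. \tag{2.2}$$
The first bound is the Denjoy–Koksma inequality. The second follows from the greedy expansion $t=\sum t_kq_k$, in which $0\le t_k\le\alpha_{k+1}$.

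## 3. Strategy of the proof

We work with the stream function
$$\psi(x,y)=A(y)-B(x),\qquad A(y)=\int_0^ya(\lfloor t\rfloor)\,dt,\quad B(x)=\int_0^xb(\lfloor t\rfloor)\,dt. \tag{3.1}$$
The main estimate holds for more general Lipschitz functions $\psi$ on $\mathbb R^2$. For $P=(\xi,\eta)\in\mathbb R^2\times\mathbb R^2$, put
$$e_\psi(P)=|\xi|^2+|\eta-\psi\xi|^2 .$$
For $0<r<R$, define
$$\operatorname{Cap}_\psi(r,R)=\inf\int_{\mathbb R^2}e_\psi(\nabla U),\qquad \nabla U=(\nabla u,\nabla v).$$
The infimum is over *admissible* pairs $U=(u,v)\in H^1(\mathbb R^2;\mathbb R^2)$. These are the pairs that vanish for $|z|\ge R$ and have $u=1$ and $v$ constant for $|z|\le r$.

The capacity is invariant under simultaneous dilation of $\psi$ and the annulus. It does not change when a constant $t$ is added to $\psi$, as one sees by replacing $v$ with $v+tu$. Moreover
$$e_{\psi'}(P)\le(1+|\psi-\psi'|)^2\,e_\psi(P). \tag{3.2}$$
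Below, "periodic" means periodic in $x$ and in $y$, possibly with different periods.

**Hypothesis 2.** *Let $R>0$, $N\ge3$, $1\le M\le N/3$ and $1\le K\le\delta\le N$. There are Lipschitz periodic functions $\psi_1$ and $\psi_2$, bounded by $M$, with periods at most $RN^{-5}$ and $RN^{-20}$ respectively. There is a Lipschitz function $\gamma$ such that, on the disc $|z|\le2R$,*
$$|\psi-\psi_1-\gamma|\le K,\qquad|\gamma|\le\delta,\qquad|\nabla\gamma|\le N^{15}/R,\qquad|\psi-\psi_2|\le\delta .$$

**Theorem 3.1.** *Under Hypothesis 2, with an absolute constant $C$,*
$$\operatorname{Cap}_\psi(RN^{-3},2R)\le C\,\frac{K^2M+\delta^5}{\log N}.$$

Here is the heuristic picture. On a window of $\log N$ consecutive scales the walk resembles a planar Brownian motion, with an enhanced diffusion matrix $D$. The index of the window then moves like a nearest-neighbour walk with conductances $\sqrt{\det D}/\log N$. One eigenvalue of $D$ can be as large as $M^2$, but $\sqrt{\det D}$ is at most of order $M$.

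The precise form of the bound matters. The simple choice $v=0$ gives $M^2$ in place of $M$. This would require $\Delta^2$ in (2.1), and that integral always converges. Comparing $\psi$ with a periodic function through (3.2) gives $\delta^2M$. This is also too large, since for typical angles (2.1) diverges very slowly.

We need two further statements. The first is proved in Section 4 and the second in the Appendix.

**Proposition 3.2.** *Let $\psi$ be given by (3.1). If there are radii $2\le r_1<R_1\le r_2<R_2\le\cdots$ with $\sum_i\operatorname{Cap}_\psi(r_i,R_i)^{-1}=\infty$, then the walk is recurrent.*

**Lemma 3.3.** *Let $\int f=0$, $N\ge5$ and $R\ge N^{44}$. Suppose $\alpha_{k+1}+1\le N$ whenever $q_k\le R$. Let $\Sigma$ be the sum of the $\alpha_{k+1}$ with $RN^{-44}\le q_k<RN$. For $m\in\{5,20\}$ there are Lipschitz functions $A_m$ and $\gamma_m$ such that $A_m$ has a period at most $RN^{-m}$, $\|A_m\|_\infty\le C\Delta_\alpha(R)$, and on $[-2R,2R]$*
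$$|A-A_m-\gamma_m|\le C,\qquad|\gamma_m|\le C\Sigma,\qquad|\gamma_m'|\le CN^{2m+4}/R .$$
*The constant $C$ depends only on $\operatorname{Var}f$.*

*Proof of Theorem 2.2.* Constants may depend on $f$ and $g$. Put $\Delta_j=\Delta(2^{2^j})$. As $\Delta$ is nondecreasing, (2.1) gives $\sum_j2^j/\Delta_j=\infty$. The series still diverges if we keep only the large $j$ with $\Delta_j\le j^22^j$. Fix such a $j$ and set $n=2^j$ and $N=n^2$. Then $n<\Delta_j\le j^2n$.

The interval $[2^{n/2},2^n)$ contains $\lfloor n/(180j)\rfloor$ disjoint windows $[RN^{-44},RN)$. For each window, add the two sums $\Sigma$ of Lemma 3.3 associated with $\alpha$ and $\beta$. The total over all windows is at most $\Delta_j$. Hence at least half of the windows have sum at most $Cj^3$.

In such a window, apply Lemma 3.3 to $A$ and to $B$. This is allowed because $\Delta_j+1\le N$. Take
$$\psi_1=A_5(y)-B_5(x),\qquad\psi_2=A_{20}(y)-B_{20}(x),$$
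and let $\gamma$ be the corresponding difference of the two functions $\gamma_5$. For large $j$, Hypothesis 2 holds with $K=C$, $M=C\Delta_j$ and $\delta=Cj^3$. Also $\delta^5\le M$. Theorem 3.1 gives
$$\operatorname{Cap}_\psi(RN^{-3},2R)^{-1}\ge cj/\Delta_j .$$
The selected windows thus contribute at least $c\,2^j/\Delta_j$ in total. All these annuli are disjoint, also for different $j$. Proposition 3.2 concludes the proof. ∎

*Proof of Theorem 2.1.* Since $q_k\ge2^{(k-1)/2}$, we have $\Delta_\alpha(2^n)\le\alpha_1+\dots+\alpha_{2n+2}$. Khinchin [Kh] proved that $(\alpha_1+\dots+\alpha_n)/(n\log n)\to1/\log2$ in measure. So for a suitable $C$, the measure of $E_j=\{\Delta_j\le Cj2^j\}$ tends to $1$. This holds both on the square of pairs $(\alpha,\beta)$ and on its diagonal.

The integral of $\sum_jj^{-1}\mathbf 1_{E_j}$ over any set of positive measure is therefore infinite. Hence this series diverges almost everywhere. So does $\sum_j2^j/\Delta_j$, which gives (2.1).

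For almost every $\alpha$ and every $\varepsilon>0$ we also have $\alpha_1+\dots+\alpha_n=O(n^{1+\varepsilon})$ (see [DV]). Thus $\Delta(R)=O((\log R)^{1+\varepsilon})$ almost everywhere. Now apply Theorem 2.2 and Theorem 2.3(i). ∎

The last bound also shows that Theorem 2.3(ii) applies to almost every $\beta$.

## 4. From the lattice to the plane

In Sections 4–6 all constants are absolute. Four times the generator of the walk is $L=\mathcal S+\mathcal A$. Here $\mathcal S$ is the lattice Laplacian and, for $z=(x,y)$,
$$\mathcal Aw(z)=a(y)\,[w(z+e_1)-w(z-e_1)]+b(x)\,[w(z+e_2)-w(z-e_2)].$$
The operator $\mathcal A$ is antisymmetric on $\ell^2(\mathbb Z^2)$. Write $\|w\|_{\mathcal D}^2=-\langle w,\mathcal Sw\rangle$, the sum of the squared increments of $w$ over all edges. The continuous counterpart of $\frac12\mathcal A$ is
$$Tu=A'(y)\,u_x+B'(x)\,u_y .$$

For $w\in\ell^2$, let $w^\square$ be the function equal to $w(z)$ on $Q_z=z+[0,1)^2$. For $u\in H^1(\mathbb R^2)$, put
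$$\mathcal N(u,w)=\|\nabla u\|_2+\|u-w^\square\|_2 .$$
If $w(z)$ is the mean of $u$ on $Q_z$, then $\mathcal N(u,w)\le C\|\nabla u\|_2$. If $u$ is the bilinear interpolation of $w$, then $\mathcal N(u,w)\le C\|w\|_{\mathcal D}$. The next lemma is proved in the Appendix.

**Lemma 4.1.** *For $u,\zeta\in H^1$ and $w,h\in\ell^2$, we have $\|w\|_{\mathcal D}\le C\mathcal N(u,w)$ and*
$$\Big|\langle h,\mathcal Aw\rangle-2\int\zeta\,Tu\Big|\le C\,\mathcal N(\zeta,h)\,\mathcal N(u,w).$$

Let $\Lambda\ni0$ be a finite set. The walk leaves $\Lambda$ almost surely, since on each horizontal line one direction has probability at least $\frac14$. Let $4G(z)$ be the expected number of visits to $0$ before leaving $\Lambda$, starting from $z$. The walk is recurrent exactly when $G(0)\to\infty$ as $\Lambda\uparrow\mathbb Z^2$.

We have $LG=-\mathbf 1_{\{0\}}$ on $\Lambda$. Off $\Lambda$ we have $G=0$ and $LG\ge0$. Since $\sum_zLG(z)=0$, it follows that
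$$\|G\|_{\mathcal D}^2=-\langle G,LG\rangle=G(0),\qquad\|LG\|_{\ell^1}=2. \tag{4.1}$$

*Proof of Proposition 3.2.* Take admissible pairs $U_i$ for the first $n$ annuli, with energies $E_i$. Let $U=(u,v)$ be their convex combination with weights proportional to $1/E_i$. The gradients have disjoint supports, so $U$ has energy $E=(\sum_{i\le n}1/E_i)^{-1}$. By hypothesis, $E$ can be made arbitrarily small.

Let $w(z)$ be the mean of $u$ on $Q_z$, so that $w(0)=1$. Choose $\Lambda\supset\operatorname{supp}w$ and let $\Gamma$ be the bilinear interpolation of $G$. In the sense of distributions,
$$Tu=\operatorname{curl}(\nabla v-\psi\nabla u).$$
Hence $|\int\Gamma\,Tu|\le\sqrt E\,\|\nabla\Gamma\|_2$. By Lemma 4.1 and (4.1),
$$1=-\langle w,LG\rangle=-\langle w,\mathcal SG\rangle+\langle G,\mathcal Aw\rangle\le C\sqrt{E\,G(0)} .$$
So $G(0)$ is unbounded. ∎

## 5. Estimates for periodic flows

In this section $\psi$ is Lipschitz and periodic. We write $\langle\cdot\rangle$ for the mean over a period cell, and $\xi^\perp=(-\xi_2,\xi_1)$. Define $\sigma\xi=\xi+\psi\xi^\perp$.

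For $\xi\in\mathbb R^2$, the Lax–Milgram theorem gives a solution $\varphi_\xi$ of $\operatorname{div}(\sigma\nabla\varphi_\xi)=0$ such that $\varphi_\xi-\xi\cdot z$ is periodic with mean zero. Define a symmetric matrix $D$ and a number $\bar\psi$ by
$$\langle\sigma\nabla\varphi_\xi\rangle=D\xi+\bar\psi\,\xi^\perp,$$
and put $d=\sqrt{\det D}$. We have $\langle\xi\cdot\sigma\nabla\varphi_\xi\rangle=\xi\cdot D\xi=\langle|\nabla\varphi_\xi|^2\rangle$. The Jensen and Cauchy–Schwarz inequalities then give
$$1\le D\le1+\|\psi\|_\infty^2 .$$

Let $\varphi^*_\xi$ be the corresponding solution for $\sigma^{\mathsf T}$. Evaluating $\langle\nabla\varphi^*_{\xi'}\cdot\sigma\nabla\varphi_\xi\rangle$ in two ways shows that $\langle\sigma^{\mathsf T}\nabla\varphi_\xi^*\rangle=D\xi-\bar\psi\xi^\perp$. Adding a constant to $\psi$ adds the same constant to $\bar\psi$, and leaves $\varphi_\xi$, $\varphi_\xi^*$ and $D$ unchanged.

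**Lemma 5.1.** $d^2+\bar\psi^2\le1+\|\psi\|_\infty^2$.

*Proof.* Let $\xi\ne0$ and $\varphi=\varphi_\xi$. The equation reads $\varphi_{xx}+\varphi_{yy}=-\nabla\psi\cdot(\nabla\varphi)^\perp$. So $\varphi\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and $F=\varphi_x-i\varphi_y$ satisfies $|\bar\partial F|\le\|\nabla\psi\|_\infty|F|$.

The similarity principle [Ve, Ch. III] states that such an $F$ is locally the product of a holomorphic function and a continuous function without zeros. As $F$ has nonzero mean, its zeros are isolated and have positive winding number. By periodicity, the winding number of $F$ along the boundary of a period cell that avoids these zeros is $0$. Hence $F$ has no zeros.

This holds for every $\xi\neq0$, so the continuous function $J=\det(\nabla\varphi_{e_1},\nabla\varphi_{e_2})$ never vanishes. For two periodic fields that are both curl-free, or both divergence-free, the mean of the determinant is the determinant of the means. Therefore $\langle J\rangle=1$, so $J>0$. Applying the same fact to the fields $\sigma\nabla\varphi_{e_i}$ gives
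$$d^2+\bar\psi^2=\langle(1+\psi^2)J\rangle\le1+\|\psi\|_\infty^2 .\qquad∎$$

For the rest of this section, suppose that $N\ge3$, that $\|\psi\|_\infty\le N/3$, and that the periods are at most $1$. Put $\psi^\circ=\psi-\bar\psi$. Then $\|\psi^\circ\|_\infty\le N$ and $1\le D\le N^2$. Define
$$\bar e(\xi,\eta)=\xi\cdot D\xi+d^{-2}\,\eta\cdot D\eta .$$
Then $\bar e(P)\le N^2|P|^2$, and for $\zeta\in\mathbb R^2$,
$$\bar e\big(0,(D\zeta)^\perp\big)=\zeta\cdot D\zeta. \tag{5.1}$$
For a function $F$, let $F^\sharp(z)$ be the essential supremum of $|F|$ on the disc of radius $2$ around $z$.

**Lemma 5.2.** *Let $P:\mathbb R^2\to\mathbb R^2\times\mathbb R^2$ be Lipschitz with compact support. There is $W\in H^1(\mathbb R^2;\mathbb R^2)$, vanishing wherever $P$ does, such that*
$$\int e_{\psi^\circ}(P+\nabla W)\le C\int\bar e(P)+CN^6\|(\nabla P)^\sharp\|_2^2 .$$

*Proof.* We form $\sigma$ with $\psi^\circ$. First let $P=(\xi,\eta)$ be constant. Choose $\xi',\xi''$ with $\xi'+\xi''=\xi$ and $(D(\xi''-\xi'))^\perp=\eta$. Define $u$ and $v$ by
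$$u=\varphi_{\xi'}+\varphi^*_{\xi''},\qquad\nabla v=\big(\sigma^{\mathsf T}\nabla\varphi^*_{\xi''}-\sigma\nabla\varphi_{\xi'}\big)^\perp .$$
The last field is a gradient, because it is the rotation of a divergence-free field. The mean of $(\nabla u,\nabla v)$ is $P$. So $(\nabla u,\nabla v)=P+\nabla\chi_P$, where $\chi_P$ is periodic, has mean zero, and is linear in $P$.

Since $\nabla v-\psi^\circ\nabla u=(\nabla\varphi^*_{\xi''}-\nabla\varphi_{\xi'})^\perp$, the parallelogram identity and (5.1) give
$$\langle e_{\psi^\circ}(P+\nabla\chi_P)\rangle=2\,\xi'\cdot D\xi'+2\,\xi''\cdot D\xi''=\bar e(P). \tag{5.2}$$
By (3.2) and the Poincaré inequality,
$$\langle|\chi_P|^2+|\nabla\chi_P|^2\rangle\le CN^4|P|^2. \tag{5.3}$$

For variable $P$, put $W(z)=\chi_{P(z)}(z)$. Let $Q$ be a period cell and $P_Q$ the mean of $P$ on $Q$. On $Q$, write $P+\nabla W=P_Q+\nabla\chi_{P_Q}+\mathcal R$. By (5.3),
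$$\int_Q|\mathcal R|^2\le CN^4|Q|\sup_Q|\nabla P|^2 .$$
Also $e_{\psi^\circ}(\mathcal R)\le4N^2|\mathcal R|^2$. By (5.2) and Jensen's inequality, the main term has energy $|Q|\,\bar e(P_Q)\le\int_Q\bar e(P)$. Summing over the cells proves the lemma. ∎

**Lemma 5.3.** *If $r\ge N^3$, then $\operatorname{Cap}_\psi(r,N^2r)\le Cd/\log N$.*

*Proof.* Let $\rho(z)=|D^{-1/2}z|$, so that $|z|/N\le\rho\le|z|$. Fix a smooth function $H$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set
$$u_0=H\Big(\frac{\log(\rho/r)}{\log N}\Big),\qquad P=(\nabla u_0,0).$$
Then $P$ is supported in $r\le|z|\le N^2r$, and $|\nabla P|\le C\,\mathbf 1_{\rho\ge r}\,\rho^{-2}/\log N$. The function $\rho$ is $1$-Lipschitz. The change of variables $z=D^{1/2}z'$, whose Jacobian is $d$, gives
$$\int\bar e(P)\le\frac{Cd}{\log N},\qquad\|(\nabla P)^\sharp\|_2^2\le\frac{Cd}{r^2\log^2N}.$$
With $W$ from Lemma 5.2, the pair $(u_0,0)+W$ is admissible and has the required energy for $\psi^\circ$. Finally, $\operatorname{Cap}_\psi=\operatorname{Cap}_{\psi^\circ}$. ∎

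Put $s=N^5$. Fix a smooth even probability density $m$ supported in the unit disc, and let $m_s=s^{-2}m(\cdot/s)$. Young's inequality gives, for $F\in L^2$,
$$\|(m_s*F)^\sharp\|_2+s\,\|(\nabla m_s*F)^\sharp\|_2\le C\|F\|_2. \tag{5.4}$$

**Lemma 5.4.** *Let $U=(u,v)\in H^1$ have compact support, and let $u_s=m_s*u$. Then*
$$I:=\int\nabla u_s\cdot D\nabla u_s\le C\int e_{\psi^\circ}(\nabla U).$$

*Proof.* For $P=(\xi,\eta)$ and $P'=(\xi',\eta')$, put $[P,P']=\xi^\perp\cdot\eta'+\xi'^\perp\cdot\eta$. This is unchanged when $\eta,\eta'$ are replaced by $\eta-\psi^\circ\xi$ and $\eta'-\psi^\circ\xi'$. Hence
$$[P,P']^2\le e_{\psi^\circ}(P)\,e_{\psi^\circ}(P').$$
Moreover $\int[\nabla U,\nabla W]=0$ for every $W\in H^1$.

Take $P=(0,(D\zeta)^\perp)$ with $\zeta=m_s*\nabla u_s$. Then $\int[\nabla U,P]=I$. By (5.1), $\int\bar e(P)\le I$. By (5.4), $\|(\nabla P)^\sharp\|_2^2\le CN^2s^{-2}I$. So Lemma 5.2 gives $W$ with $\int e_{\psi^\circ}(P+\nabla W)\le CI$. Consequently
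$$I^2=\Big(\int[\nabla U,P+\nabla W]\Big)^2\le CI\int e_{\psi^\circ}(\nabla U).\qquad∎$$

## 6. Proof of Theorem 3.1

By dilation we may assume $R=N^{20}$. Then $\psi_2$ has periods at most $1$, and $|\nabla\gamma|\le1/s$. Let $D$, $d$ and $\bar e$ be the quantities attached to $\psi_2$. We subtract $\bar\psi_2$ from $\psi$, $\psi_1$ and $\psi_2$. This changes no capacity, and now $\psi_2=\psi_2^\circ$.

**Case 1: $d<\delta^3$.** By (3.2) and Lemma 5.3,
$$\operatorname{Cap}_\psi(RN^{-3},2R)\le4\delta^2\operatorname{Cap}_{\psi_2}(RN^{-2},R)\le C\delta^5/\log N .$$

**Case 2: $d\ge\delta^3$.** Apply Lemmas 5.1 and 5.3, after a dilation, to the original function $\psi_1$. They give a pair $U=(u,v)$, admissible for the radii $RN^{-2}$ and $R$, with
$$E:=\int e_{\psi_1}(\nabla U)\le CM/\log N .$$
We modify $U$ so that it absorbs $\gamma$. The gradient of $(u,\,v+\gamma(u-u_s))$ is $P_1+P$, where
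$$P_1=\big(\nabla u,\ \nabla v+\gamma\nabla u+(u-u_s)\nabla\gamma\big),\qquad P=(0,-\gamma\nabla u_s).$$
Both fields, and also $u-u_s$, vanish outside the annulus $RN^{-2}-s\le|z|\le R+s$. This annulus lies inside $RN^{-3}\le|z|\le2R$.

For the first field,
$$e_{\psi_1+\gamma}(P_1)=|\nabla u|^2+|\nabla v-\psi_1\nabla u+(u-u_s)\nabla\gamma|^2 .$$
Since $\|u-u_s\|_2\le s\|\nabla u\|_2$, its integral is at most $CE$. By (3.2),
$$\int e_\psi(P_1)\le CK^2E. \tag{6.1}$$

For the second field we use $\psi_2$. On the disc of radius $2R$ we have $|\psi_1-\psi_2|\le3\delta$. Lemma 5.4 and (3.2) therefore give $\int\nabla u_s\cdot D\nabla u_s\le C\delta^2E$. Hence
$$\int\bar e(P)=d^{-2}\int\gamma^2\,\nabla u_s\cdot D\nabla u_s\le C\delta^4d^{-2}E .$$
Also $|\nabla P|\le s^{-1}|\nabla u_s|+\delta|\nabla^2u_s|$. So (5.4) gives $\|(\nabla P)^\sharp\|_2^2\le C\delta^2s^{-2}E$.

Let $W$ be given by Lemma 5.2 for $\psi_2$ and $P$. Using (3.2) once more,
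$$\int e_\psi(P+\nabla W)\le C\delta^2\big(\delta^4d^{-2}+\delta^2N^{-4}\big)E\le CE, \tag{6.2}$$
because $d\ge\delta^3$ and $\delta\le N$.

The pair $(u,\,v+\gamma(u-u_s))+W$ is admissible for the radii $RN^{-3}$ and $2R$. By (6.1) and (6.2), its energy is at most $CK^2M/\log N$. ∎

## 7. Proof of Theorem 2.3

Constants may now depend on $f,g,\alpha,\beta,\kappa,\kappa'$, but not on $\Lambda$. Let $u$ be the bilinear interpolation of the Green function $G$ of Section 4, and put $Z=1+\sqrt{G(0)}$. By (4.1), $\|\nabla u\|_2+\|\nabla u\|_\infty\le CZ$.

Testing $u$ against a Schwartz function of integral $1$ with spectrum in the unit disc gives
$$G(0)=u(0)\le CZ+C\int_{|k|\le1}|\hat u(k)|\,dk .$$
It is thus enough to prove
$$\int_{|k|\le1}|\hat u|\le CZ. \tag{7.1}$$
Indeed, then $G(0)\le C(1+\sqrt{G(0)})$, so $G(0)$ is bounded uniformly in $\Lambda$.

We use three estimates. First, let $\zeta\in H^1\cap L^\infty$ and let $h(z)$ be its mean on $Q_z$. Since $\mathcal AG=LG-\mathcal SG$, Lemma 4.1 and (4.1) give
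$$\Big|\int\zeta\,Tu\Big|\le CZ\,(\|\nabla\zeta\|_2+\|\zeta\|_\infty). \tag{7.2}$$

Second, for a bounded Lipschitz function $H$ of one variable, integration by parts gives
$$\int H'(x)\,\zeta u_y=\int H(x)\,(\zeta_yu_x-\zeta_xu_y). \tag{7.3}$$

Third, let $F$ be bounded, with $|\int_IF|\le E$ for all intervals $I$ of length at most $\ell$. Subtracting its means on consecutive intervals of length $\ell$, we can write $F=H'+F_0$ with $|H|\le2E$ and $|F_0|\le E/\ell$. So
$$\Big|\int F(x)\,\zeta u_y\Big|\le CEZ\,(\|\nabla\zeta\|_2+\|\zeta\|_2/\ell). \tag{7.4}$$
Both (7.3) and (7.4) also hold with $x$ and $y$ exchanged.

Let $\Pi_\ell$ be the Fourier projection onto $|k|\le1/\ell$. Let $\mathcal B_\ell$ be the set of real $\zeta$ with $\Pi_\ell\zeta=\zeta$ and $\|\zeta\|_2=1$. These functions satisfy $\|\nabla\zeta\|_2+\|\zeta\|_\infty\le C/\ell$.

**(i)** Let $\mu=(\int f,\int g)\ne0$. For $\zeta\in\mathcal B_\ell$, apply (7.2), and apply (7.4) to $A'-\mu_1$ and $B'-\mu_2$ using (2.2). This gives $\|\Pi_\ell(\mu\cdot\nabla u)\|_2\le CZ\Delta(\ell)/\ell$. Thus
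$$\int_{|k|\le1/\ell}\big(\ell^2(\mu\cdot k)^2+|k|^2\big)|\hat u|^2\le CZ^2\Delta(\ell)^2 .$$
On the shell $1/(2\ell)\le|k|\le1/\ell$, the reciprocal of the weight has integral at most $C/\ell$. By Cauchy–Schwarz, the shell contributes at most $CZ\Delta(\ell)\ell^{-1/2}$ to (7.1). These bounds are summable over $\ell=1,2,4,\dots$

**(ii)** Let $\alpha_1=1$. For $k\ge2$, let $\alpha_k=2\lceil k^\kappa\rceil$ if $k$ is a power of $2$, and $\alpha_k=2$ otherwise. Then all the $q_k$ are odd, and $2^{k-1}\le q_k\le4^k$ for large $k$. It follows that $\Delta_\alpha(R)\asymp(\log R)^\kappa$. For $j\ge0$ put
$$\ell_j=2^{8\cdot2^j},\qquad\lambda_j=2^{\kappa j},\qquad Y_j=\lambda_j\|\Pi_{\ell_j}u_x\|_2 .$$
We show that $Y_j\le CZ$ for all $j$. We use freely that every power of $\lambda_j$ is $O(\ell_j^{1/4})$.

*Step 1: the horizontal drift.* Let $j$ be large, $\ell=\ell_j$ and $q=q_{2^j-1}$. Then $q\le\ell^{1/4}$ and $q_{2^j}\ge\lambda_jq$. Choose $\varepsilon\equiv q\alpha\pmod1$ with $|\varepsilon|\le1/q_{2^j}$, and set
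$$w(y)=\frac{\pi q}2\sin2\pi(q\theta+\varepsilon y).$$
Then $|w|\le2\ell^{1/4}$ and $|w'|\le\pi^2/\lambda_j$. The frequency of $w$ satisfies $2\pi|\varepsilon|\le4\pi/\ell_{j-3}\le1/(4\ell_{j-4})$.

As $q$ is odd, the function $\frac{\pi q}2f_*(\tau)\sin(2\pi q\tau)-1$ has mean zero. Its variation is at most $Cq^2$. Its value at $\tau=\theta+\lfloor y\rfloor\alpha$ is
$$F(y)=a(\lfloor y\rfloor)\,w(\lfloor y\rfloor)-1 .$$
By (2.2), $F$ satisfies the hypothesis of (7.4) with $E=C\ell^{1/2}\lambda_j$. Also $|A'w-1-F|\le\pi^2/\lambda_j$.

Let $\zeta\in\mathcal B_\ell$ and $\omega=\zeta w$. Then
$$\|\omega\|_2\le2\ell^{1/4},\qquad\|\omega_x\|_2+\|\omega\|_\infty\le C\ell^{-3/4},\qquad\|\omega_y\|_2\le C/\lambda_j .$$
Apply (7.2) to $\omega$, and (7.4) to $\int F(y)\zeta u_x$. We obtain
$$\Big|\int\zeta u_x\Big|\le\frac{CZ}{\lambda_j}+\Big|\int B'(x)\,\omega u_y\Big|. \tag{7.5}$$

*Step 2: the vertical drift.* By (2.2), $|B(x+t)-B(x)|\le C\log^{\kappa'}(2+|t|)$. Fix a real Schwartz function $\Psi$ on $\mathbb R$ with integral $1$ and spectrum in $[-\frac14,\frac14]$. Let $B^{(i)}=B*\ell_i^{-1}\Psi(\cdot/\ell_i)$. Then
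$$\|B-B^{(i)}\|_\infty+\ell_i\|(B^{(i)})'\|_\infty\le C2^{\kappa'i}.$$
For a large $i_0$ and $j>i_0$, insert in (7.5) the decomposition
$$B=(B-B^{(i_0)})+\sum_{i_0\le i<j}(B^{(i)}-B^{(i+1)})+B^{(j)} .$$
By (7.3), the first piece contributes at most $C2^{\kappa'i_0}Z/\lambda_j$. The last piece contributes at most $C2^{\kappa'j}\ell^{-3/4}Z\le CZ/\lambda_j$, by the bound on its derivative.

For the middle pieces we again use (7.3). The terms containing $\omega_x$ contribute at most $C2^{\kappa'j}\ell^{-3/4}Z$ in total. The function $(B^{(i)}-B^{(i+1)})\,\omega_y$ has spectrum in the disc of radius
$$\frac1{4\ell_i}+\frac1{\ell_j}+\frac1{4\ell_{j-4}}\le\frac1{\ell_{i-4}} .$$
Its integral against $u_x$ is therefore at most $C2^{\kappa'i}\lambda_j^{-1}\,Y_{i-4}/\lambda_{i-4}$ in absolute value. Taking the supremum over $\zeta\in\mathcal B_\ell$ gives
$$Y_j\le C2^{\kappa'i_0}Z+C2^{-(\kappa-\kappa')i_0}\max_{i<j}Y_i\qquad(j>i_0),$$
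with $C$ independent of $i_0$. Fix $i_0$ so that the last coefficient is at most $\frac12$. For $j\le i_0$ we have $Y_j\le\lambda_{i_0}\|\nabla u\|_2$. By induction, $Y_j\le CZ$ for all $j$.

*Step 3: conclusion.* On $\Omega_j=\{1/\ell_{j+1}\le|k|\le1/\ell_j\}$ we now have
$$\int_{\Omega_j}(\lambda_j^2k_1^2+k_2^2)\,|\hat u|^2\le CZ^2,\qquad\int_{\Omega_j}\frac{dk}{\lambda_j^2k_1^2+k_2^2}=\frac{2\pi}{\lambda_j}\log\frac{\ell_{j+1}}{\ell_j}\le C2^{(1-\kappa)j}.$$
Thus $\int_{\Omega_j}|\hat u|\le CZ\,2^{(1-\kappa)j/2}$, which is summable since $\kappa>1$. The region $1/\ell_0\le|k|\le1$ contributes at most $C\|\nabla u\|_2$. This proves (7.1). ∎

## A. Appendix

*Proof of Lemma 4.1.* Let $t(z)$ be the mean of $u$ on the common side of $Q_z$ and $Q_{z+e_1}$. By the trace inequality,
$$|t(z)-w(z)|^2+|t(z)-w(z+e_1)|^2\le C\int_{Q_z\cup Q_{z+e_1}}\big(|\nabla u|^2+|u-w^\square|^2\big).$$
Together with its vertical analogue, this gives $\|w\|_{\mathcal D}\le C\mathcal N(u,w)$. It also shows that $r(z)=2t(z)-w(z)-w(z+e_1)$ satisfies $\|r\|_{\ell^2}\le C\mathcal N(u,w)$.

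Replacing $\zeta$ by $h^\square$ in $\int\zeta\,Tu$ makes an error of at most $C\mathcal N(\zeta,h)\|\nabla u\|_2$. Next,
$$2\int_{Q_z}u_x=w(z+e_1)-w(z-e_1)+r(z)-r(z-e_1).$$
Multiply by $a(y)h(z)$ and sum over $z$. The first two terms give the horizontal part of $\langle h,\mathcal Aw\rangle$. Since $a(y)$ does not depend on $x$, the others give $\sum_za(y)(h(z)-h(z+e_1))\,r(z)$. This is at most $\|h\|_{\mathcal D}\|r\|_{\ell^2}$ in absolute value. The vertical part is treated in the same way. ∎

*Proof of Lemma 3.3.* By hypothesis, every interval $(t/N,t]$ with $1\le t\le R$ contains a denominator. Choose denominators
$$q=q_k\in(RN^{-m-1},RN^{-m}],\qquad p=q_l\in(RN^{-2m-4},RN^{-2m-3}].$$
Both lie in $[RN^{-44},RN)$, so $\Sigma\ge1$. Write $S_t=S_tf$, and let $\|\tau-\tau'\|_{\mathbb T}\le2/p$. We prove three estimates.

(a) *If $0\le t\le p$, then $|S_t(\tau)-S_t(\tau')|\le C$.* The arcs joining $\tau+j\alpha$ to $\tau'+j\alpha$, $0\le j<t$, have length at most $2/p$. Their initial points are $\frac1{2p}$-separated. So each point of $\mathbb T$ lies in at most five of them, and the difference is at most $5\operatorname{Var}f$.

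(b) *If $0\le t\le4R$, then $|S_t(\tau)-S_t(\tau')|\le C\Sigma$.* Write $t=t_*+\sum_{i\ge l}t_iq_i$ with $0\le t_*<p$ and $0\le t_i\le\alpha_{i+1}$. Apply (2.2) to the blocks of length $q_i$, and (a) to the remainder.

(c) *If $0\le t\le4R$ and $\|t\alpha\|_{\mathbb T}\le1/p$, then $\sup|S_t|\le C\Sigma$.* For $0\le j<p$ we have
$$S_t(j\alpha)-S_t(0)=S_j(t\alpha)-S_j(0),$$
which is bounded by (a). The points $j\alpha$ are $\frac2p$-dense. So by (b) the oscillation of $S_t$ on $\mathbb T$ is at most $C\Sigma$. Since $S_t$ has mean zero, (c) follows.

If $t$ is a multiple of $q$ with $|t|\le4R$, then
$$\|t\alpha\|_{\mathbb T}\le4R/q^2\le4N^{2m+2}/R\le1/p. \tag{A.1}$$
Let $A_m$ be the $q$-periodic function equal to $A(y)-yA(q)/q$ on $[0,q]$. It is Lipschitz. By (2.2), $|A(q)|\le C$ and $\|A_m\|_\infty\le C\Delta_\alpha(R)$.

Put $E=A-A_m$, which is affine between consecutive integers. For $t$ as in (A.1) and an integer $y\in[t,t+q]$,
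$$E(y)=A(y)-A(y-t)+(y-t)A(q)/q .$$
Hence $|E|\le C\Sigma$ on $[-3R,3R]$, by (c). If also $y+h\in[t,t+q]$ with an integer $0\le h\le p$, then
$$E(y+h)-E(y)=S_h(\theta+y\alpha)-S_h(\theta+(y-t)\alpha)+hA(q)/q ,$$
which is bounded by (a) and (A.1). As $p\le q$, the oscillation of $E$ is at most $C$ on each interval $[ip,(i+1)p]\subset[-3R,3R]$.

Let $\gamma_m$ be the linear interpolation of $E$ at the multiples of $p$. On $[-2R,2R]$ we then have $|E-\gamma_m|\le C$, $|\gamma_m|\le C\Sigma$ and $|\gamma_m'|\le C/p\le CN^{2m+4}/R$. ∎
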